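# Secure Capacity Regions of Two-User Gaussian Networks with Limited Common Randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Chen showed that common randomness at the transmitters removes the secrecy penalty in generalized degrees of freedom (GDoF) for three symmetric Gaussian networks: the interference channel, the wiretap channel with a helper, and the multiple access wiretap channel. We determine the whole tradeoff between the message rates and the common randomness rate, for arbitrary link strengths. In their model, we find the regions of the first two channels to within an absolute constant number of bits for every real channel matrix. For the third channel we find the least amount of common randomness, which they left open. We also treat all three channels when local randomness is free, which includes the classical problems without common randomness. The GDoF results hold for all channel coefficients, unless the cross ratio of the gains is a fixed rational or quadratic number. In the interference and multiple access channels with a nonsingular gain matrix, the GDoF penalty can be removed exactly when neither transmitter is strictly stronger than the other at both receivers.

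## I. Introduction

Keeping messages confidential generally lowers the rates that a network can support [1], [2]. Li and Chen [3] asked whether this loss can be cancelled by a random string known only to the transmitters. They studied the interference channel with secrecy constraints (IC-SC), the wiretap channel with a helper (WTH), and the multiple access wiretap channel (MAC-WT). For symmetric link strengths and almost all coefficients, they proved that the loss vanishes in sum GDoF, GDoF and GDoF region, respectively. They also found the least common randomness needed, except for the MAC-WT with interference exponent $\alpha\ne1$.

Without common randomness, the secure degrees of freedom were found by Xie and Ulukus [4]. For unequal link strengths, exact results cover the sum GDoF of the symmetric IC-SC [5], the symmetric WTH [6] and the Z channel [7]. Bounds for the MAC-WT appear in [8].

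In this work we drop the symmetry and characterize the full region of triples $(R_1,R_2,R_c)$.

- In the model of [3], the IC-SC and WTH regions are found within an absolute constant for all gains.
- For the MAC-WT, and for all three channels with free local randomness, the gap is explicit. It stays bounded as $P\to\infty$ for all coefficients whenever $\alpha_{11}+\alpha_{22}\ne\alpha_{12}+\alpha_{21}$. To our knowledge, the general GDoF regions are new even at $R_c=0$.
- The open problem of [3] is answered by a closed formula (Theorem 6).

Several ingredients of the scheme are known. Aligned jamming comes from [9], [4], and the alignment of two jamming signals at the intended receiver comes from [4]. The split into a private stream and two jammed streams is that of [6]. Steering shared noise away from a receiver appears in [10], [11], [3], and the use of one key for two messages is from [3].

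We add three things. The first is a constellation made of fractional parts of random linear forms, a relative of the ensemble in [12], which avoids outage sets of channel coefficients. The second is a stream that uses the signal levels seen by both receivers. The third is a converse that extracts the stream rates from an arbitrary code.

Section II gives the models and Section III the results. Section IV is an example. Sections V and VI prove achievability and the converse, and Section VII concludes. Logarithms are to base 2, $(x)^+=\max\{x,0\}$, and $\langle x\rangle=x-\lfloor x\rfloor$. Constants in $O(\cdot)$ are absolute. If $k\in\{1,2\}$, then $j=3-k$.

## II. The three system models

All three settings use the real channel
$$y_i(t)=g_{i1}x_1(t)+g_{i2}x_2(t)+z_i(t),\qquad i=1,2,\quad t=1,\dots,n,$$
with independent standard Gaussian noises, $\mathbb E\,x_k(t)^2\le1$, and gains known to all nodes. As in [3], we take $|g_{ik}|\ge1$. A smaller gain may be replaced by 1 in all formulas. This changes an output by a signal of bounded power, which does not affect the proofs (Lemma 1).

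The messages $w_1,w_2$ and the common randomness $w_c$ are independent and uniform, with rates $R_1,R_2,R_c$. Under *deterministic encoding*, the model of [3], $x_k^n$ is a function of $(w_k,w_c)$. Under *stochastic encoding* it may also depend on unlimited independent local randomness.

### A. The three settings

- **IC-SC:** receiver $k$ decodes $w_k$, and $I(w_k;y_j^n)=o(n)$ for $k=1,2$.
- **WTH:** the IC-SC with $R_2=0$.
- **MAC-WT:** receiver 1 decodes both messages, and $I(w_1,w_2;y_2^n)=o(n)$.

Our codes in fact make these mutual informations tend to zero. Two regions are *within $\Gamma$ bits* if, whenever $(R_1,R_2,R_c)$ is in one of them, $((R_1-\Gamma)^+,(R_2-\Gamma)^+,R_c+\Gamma)$ is in the other.

### B. Channel parameters

Put $a_{ik}=\log|g_{ik}|$, $m_i=\max_k a_{ik}$, $\nu_i=\min_k a_{ik}$, and
$$r=\max\Big\{m_1,\,m_2,\,\log\tfrac{|g_{11}g_{22}-g_{12}g_{21}|}{2}\Big\},\qquad S_1=r-m_2,\qquad S_2=r-m_1 .$$
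Then $0\le S_i\le m_i$. Roughly, $S_i$ counts the bits of $y_i$ that the other receiver cannot see.

When discussing user $k$, we write $\ell$ for its intended receiver and $i$ for its eavesdropper. Define
$$e_k=a_{\ell k}-a_{ik},\qquad \bar e_k=a_{\ell j}-a_{ij},\qquad \sigma_k=\min\{a_{ik},S_i\},\qquad \tau_k=a_{ik}-\sigma_k,$$
$$\omega_k=\min\{\nu_i,(-\bar e_k)^+\},\qquad \eta_k=\nu_i+\bar e_k .$$

The *cross ratio* is $q=g_{11}g_{22}/(g_{12}g_{21})$. Let $\beta\in\{q,1/q\}$ satisfy $|\beta|\le1$. For $D=1,2$, let $\Lambda_D$ be the infimum over $N\in\{2,4,8,\dots\}$ of
$$\Lambda_D(N)=1+\frac{m_1+m_2}{\log N}+\log(1+N|\beta|)+\max\log\frac{|c_0|}{|c_0+\dots+c_D\beta^D|}. \tag{1}$$
The maximum is over integers $|c_b|\le2N$ with $c_0\neq0$.

For GDoF statements, $g_{ik}=\sqrt{P^{\alpha_{ik}}}h_{ik}$ with fixed $\alpha_{ik}\ge0$ and $|h_{ik}|\ge1$. Rates are divided by $\frac12\log P$, with limits $d_1,d_2,d_c$. The channel is:

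- *balanced* if $\alpha_{11}+\alpha_{22}=\alpha_{12}+\alpha_{21}$, so that $q$ does not depend on $P$;
- *singular* if it is balanced and $q=1$;
- *symmetric* if $\alpha_{11}=\alpha_{22}=1$ and $\alpha_{12}=\alpha_{21}=\alpha$.

In GDoF statements the logarithmic parameters above denote their normalized limits. Thus $a_{ik}=\alpha_{ik}$, and $r=\max\{\alpha_{11}+\alpha_{22},\alpha_{12}+\alpha_{21}\}$ unless the channel is singular.

## III. The main results

### A. The capacity regions

A list of pairs (rate, height) *fits* if, for every $\mu\ge0$, the entries of height at most $\mu$ have total rate at most $\mu$. Equivalently, the total rate of each nonempty sublist is at most the positive part of its largest height.

User $k$ splits its rate into nonnegative parts $p_k,u_k,v_k,s_k,t_k$. Write
$$\mathcal L_k:\quad (p_k,\ e_k),\quad (u_k,\ \omega_k+e_k),\quad (v_k,\ \nu_i+e_k).$$

**Theorem 1 (IC-SC).** *Consider the triples for which there are parts with $R_k=p_k+u_k+v_k+s_k+t_k$, $t_k\le\tau_k$ and*
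$$R_c\ge\max\{s_1,s_2\}+\max\{t_1,t_2\},$$
*such that for $k=1,2$ the following list fits:*
$$\mathcal L_k,\quad (s_k+t_k,\ \min\{a_{kk},S_k\}),\quad (v_k,\ \eta_k),\quad (u_j,\ \omega_j),\quad (v_j,\ \nu_k),\quad (s_j,\ \sigma_j). \tag{2}$$
*Under stochastic encoding, the secure capacity region is within $O(\Lambda_1)$ bits of this polyhedron. Under deterministic encoding, it is within $O(1)$ bits of the polyhedron obtained by setting $u_k=v_k=0$.*

*Proof.* See Sections V-C and VI-B.

**Theorem 2 (WTH).** *Under deterministic encoding, the region is within $O(1)$ bits of*
$$R_1\le\min\{a_{11},\ S_1,\ R_c+e_1^+\}.$$
*Put $\psi=(\omega_1+e_1)^+$ and $\psi'=(\nu_2+e_1)^+$. Under stochastic encoding, the region is within $O(\Lambda_1)$ bits of*
$$R_1\le\min\Big\{a_{11},\ S_1,\ R_c+\psi',\ R_c+\max\{\psi,\eta_1\},\ \tfrac12(S_1+\psi+R_c)\Big\}. \tag{3}$$

*Proof.* See Section V-D.

For the MAC-WT, label the transmitters so that $\delta=e_1-e_2=\log|q|\ge0$.

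**Theorem 3 (MAC-WT).** *Give user 2 a sixth part $v'\ge0$. Consider the triples for which $R_k$ is the sum of the parts of user $k$,*
$$R_c\ge s_1+s_2+\max\{t_1,t_2\},$$
*and the following single list fits:*
$$\begin{gathered}\mathcal L_k,\quad (s_k,\ \min\{a_{1k},S_1\}),\quad (t_k,\ \nu_2+e_k)\qquad(k=1,2),\\ (v',\ \eta_1-\delta),\quad (\max\{v_1,v'\},\ \eta_1),\quad (v_2,\ \eta_2).\end{gathered} \tag{4}$$
*Under stochastic encoding, the region is within $O(\Lambda_2)$ bits of this polyhedron. Under deterministic encoding, it is within $O(\Lambda_1)$ bits of the polyhedron obtained by setting $u_k=v_k=v'=0$.*

*Proof.* See Sections V-E and VI-C.

Each polyhedron is a projection of a system $A\mathbf z\le\mathbf b$, with a fixed matrix $A$ and $\mathbf b\ge0$. We use Hoffman's theorem [13]: if a point violates each inequality of a feasible system by at most $c$, then it lies within $C(A)c$ of a solution. Hence it suffices to verify these systems up to additive errors, and we may pass to GDoF limits in $\mathbf b$.

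**Corollary 1.** *If the channel is not balanced, all the gaps above stay bounded as $P\to\infty$, for every choice of the $h_{ik}$. If it is balanced and $q$ is not algebraic of degree at most $D$, then $\Lambda_D=o(\log P)$. In these cases the corresponding polyhedra give the exact GDoF regions.*

*Proof.* In the first case choose $N$ with $1/16<N|\beta|\le1/8$. Then $\log N$ has order $\log P$, and the last term of (1) is at most 1. In the second case the last two terms of (1) are finite constants for each fixed $N$. Let $P\to\infty$ and then $N\to\infty$. ∎

### B. When are the secrecy constraints removed?

For the IC-SC, put $b_k=\max\{a_{kj},S_k\}$ and $M_k=\max\{a_{kj},e_k^+\}$.

**Theorem 4.** *Let $R_c$ be unrestricted. For all gains and either kind of encoding, the IC-SC region is within $O(1)$ bits of*
$$\begin{gathered}R_k\le\min\{a_{kk},S_k\},\qquad 2R_k+R_j\le b_k+e_k^++M_j\qquad(k=1,2),\\ R_1+R_2\le\min\{b_1+e_2^+,\ b_2+e_1^+,\ M_1+M_2\}.\end{gathered} \tag{5}$$
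*The MAC-WT region is within $O(1)$ bits of $\{R_1\le a_{11},\ R_2\le a_{12},\ R_1+R_2\le S_1\}$.*

*Proof.* See Appendix C.

Replacing $S_k$ by $m_k$ gives the regions without secrecy, up to a constant; for the interference channel see [14], [15]. Since $m_k-b_k\le(a_{kk}-S_k)^+$, secrecy is free in the IC-SC, up to a constant, exactly when both numbers $(a_{kk}-S_k)^+$ are bounded. For the MAC-WT the relevant number is $m_1-S_1$.

For a nonsingular channel, in GDoF terms,
$$(a_{kk}-S_k)^+=\big(\min\{\alpha_{kk}-\alpha_{kj},\ \alpha_{jk}-\alpha_{jj}\}\big)^+,$$
and $m_1-S_1$ is the larger of these two numbers. So in both settings, **common randomness removes the GDoF penalty if and only if neither transmitter is strictly stronger than the other at both receivers.** The nonsingular symmetric channels of [3] satisfy this condition.

### C. How much common randomness is needed?

Let $d_c^*$ be the least GDoF of common randomness that supports $(d_1,d_2)$ under deterministic encoding.

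**Theorem 5 (IC-SC).** *In every nonsingular symmetric channel, each pair in the GDoF region without secrecy is securely achievable, with*
$$d_c^*=\big(\max\{d_1,d_2\}-(1-\alpha)^+\big)^+ .$$

*Proof.* See Appendix C.

**Theorem 6 (MAC-WT).** *Suppose that the channel is not balanced, or that $q$ is irrational. For $d_2\le\alpha_{12}$ and $d_1+d_2\le S_1$,*
$$\begin{aligned}d_c^*=\max\Big\{&0,\ \ d_1-e_1^+,\ \ d_2-e_2^+,\ \ \tfrac12(d_1+d_2-e_1^+),\ \ d_1+d_2-\max\{e_1^+,\eta_1\},\\ &d_1+2d_2-\eta_1^+-\max\{e_1^+,\alpha_{12}\}\Big\}.\end{aligned} \tag{6}$$
*In particular, for the symmetric channel with $\alpha\le1$,*
$$d_c^*=\max\big\{d_2,\ d_1-1+\alpha,\ d_1+d_2-\max\{1-\alpha,2\alpha-1\},\ d_1+2d_2-\max\{1-\alpha,3\alpha-1\}\big\},$$
*and for $\alpha\ge1$,*
$$d_c^*=\max\big\{d_1,\ d_2+1-\alpha,\ d_1+d_2-\max\{\alpha-1,2-\alpha\},\ 2d_1+d_2-\max\{\alpha-1,3-\alpha\}\big\}.$$
*Formula (6) fails for every balanced channel with positive exponents and rational $q\ne1$.*

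*Proof.* See Appendix D.

The lower bound of [3] consists of the first two terms of the symmetric formulas. At $\alpha=d_1=d_2=1/2$ it gives $1/2$, while the true value is 1.

Local randomness can reduce the requirement. For the symmetric WTH with $\alpha<1$, (3) shows that full GDoF needs only $d_c=(2\alpha-1)^+$, against $\alpha$ under deterministic encoding. At $R_c=0$, (3) recovers the symmetric curve of [6].

## IV. Scheme example

Take the symmetric IC-SC with $\alpha=4/3$. Let $V_1,V_2$ and the key $K$ be uniform on $\{0,\dots,\lfloor P^{1/3}\rfloor\}$. Let $\theta_1,\theta_2$ be uniform on $[0,1)$ and known to everyone.

Transmitter $k$ sends $\langle\theta_kV_k\rangle$. By inverting the channel matrix, the transmitters add a bounded signal that reaches receiver $k$ as $g_{kj}\langle\theta_jK\rangle$. Up to a constant scaling,
$$y_k=g_{kk}\langle\theta_kV_k\rangle+g_{kj}\big(\langle\theta_j(V_j+K)\rangle+\text{a carry bit}\big)+z_k .$$
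Only $O(1)$ bits about $V_j$ leak.

Now reveal the carry, and count the values of $(V_k,V_j+K)$ whose image is within distance 1 of the true point. There are $O(P^{2/3})$ candidates with a wrong sum, each colliding with probability $O(P^{-2/3})$. The other $O(P^{1/3})$ wrong candidates collide with probability $O(P^{-1/2})$. The expected count is bounded, so $V_k$ is determined up to $O(1)$ bits. No arithmetic property of the gains was used.

## V. Achievability

### A. Four lemmas

The proofs are in Appendices A and B.

**Lemma 1.** *(a) If $U\in\mathbb Z^n$ and $\mathbb E\|U-f(W)\|^2\le nB^2$ with $B\ge1$, then $H(U|W)\le n\log B+O(n)$.*

*(b) If $U\in\mathbb Z^n$, $\mathbb E\|U-X\|^2=O(n)$, and $z^n$ is standard Gaussian and independent of $(U,X,W,W')$, then $I(W;X+z^n|W')=I(W;U|W')+O(n)$.*

Let $\mathbf g_i=(g_{i1},g_{i2})$ and $\hat{\mathbf g}_i=2^{-S_i}\mathbf g_i$. Both normalized rows have sup norm $\Omega=2^{m_1+m_2-r}\ge1$.

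**Lemma 2.** *After changing the sign of $y_2$ if necessary, the following hold.*

*(a) $\|\hat{\mathbf g}_1-\hat{\mathbf g}_2\|_\infty\le4$. Hence $\tau_k=(a_{\ell k}-S_\ell)^++O(1)$ and $\sigma_k+e_k=\min\{a_{\ell k},S_\ell\}+O(1)$.*

*(b) Given reals $\xi_1,\xi_2$, put $B=|\xi_1-\xi_2|+\max_i|\xi_i|/\Omega$. Some $\mathbf x$ with $\|\mathbf x\|_\infty\le5B$ satisfies $|\mathbf g_i\cdot\mathbf x-2^{S_i}\xi_i|\le4B$ for $i=1,2$.*

*(c) $\nu_i\le S_i+\Lambda_1$ for $i=1,2$, and $S_\ell\le\max\{\nu_i+e_k,\eta_k\}\le S_\ell+\Lambda_1$ for each user $k$.*

**Lemma 3.** *Let $V_1,V_2,K,U_1,U_2,\Theta$ be independent, with $V_k$ finite-valued and $K$ a string of fair bits. Let $x_k=f_k(V_k,K,U_k,\Theta)\in[-1,1]$. Suppose $\Gamma\ge1$ and, for both users,*
$$H(V_k|y_\ell,\Theta)\le\Gamma,\qquad I(V_k;y_i|V_j,\Theta)\le\Gamma. \tag{7}$$
*Then $R_k=(H(V_k)-10\Gamma)^+$ and $R_c=H(K)$ are achievable with stochastic encoding. If the $U_k$ are constant, deterministic encoding achieves these message rates with $R_c=H(K)+10\Gamma$.*

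A *phase* is a uniform random vector in a unit cube.

**Lemma 4.** *Let $Z$ consist of $O(1)$ random integer vectors $Z_m$, where $Z_m$ takes at most $2^{\rho_m}$ values. Let*
$$F=f(Z)+\sum_m\gamma_m\langle\theta_m\cdot Z_m\rangle,$$
*with phases $\theta_m$ independent of $Z$. Suppose that the list $(\rho_m,\log|\gamma_m|)$ fits up to an additive error $\Gamma$.*

*(a) If the phases are independent, then $H(Z\mid\lfloor F\rfloor,\theta)\le\Gamma+O(1)$.*

*(b) Allow groups of at most $D+1$ terms to share a phase, distinct phases being independent. Suppose each such group has amplitudes $\gamma,\gamma\beta,\dots$ and vectors with entries in $[0,2N)$. Then $H(Z\mid\lfloor F\rfloor,\theta)\le\Gamma+O(\Lambda_D(N))$.*

### B. Signal design

Fix a point of the relevant polyhedron. Let $N$ be a power of two and $L=1+\lfloor(m_1+m_2)/\log N\rfloor$. For the claims with gap $O(1)$, take $N$ so large that $L=1$, and set $\Gamma=1$. For the claims with gap $O(\Lambda_D)$, take $N$ with $\Lambda_D(N)\le2\Lambda_D$, and set $\Gamma=\Lambda_D$. In both cases $L=O(\Gamma)$.

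For $\rho\le m_1+m_2$, let $\mathcal B(\rho)\subset\mathbb Z^L$ be the set of base-$N$ digit vectors of $0,\dots,2^{\lfloor\rho\rfloor}-1$. These sets are nested boxes. Suppose $K$ is uniform on $\mathcal B(\rho)$ and independent of $V,V'\in\mathcal B(\rho)$. The vector sum $V+V'+K$ takes at most $3^L|\mathcal B(\rho)|$ values, so
$$I(V,V';V+V'+K)\le L\log3. \tag{8}$$
We call such a sum *masked*. Also, $\langle\theta\cdot V\rangle+\langle\theta\cdot K\rangle$ equals $\langle\theta\cdot(V+K)\rangle$ plus a carry bit.

A stream of rate $\rho$ has a uniform symbol $V\in\mathcal B(\rho)$ and a phase $\theta$. Symbols and phases are independent unless stated otherwise. Transmitter $k$ sends the stream *at level $\mu$* by adding $2^\mu\langle\theta\cdot V\rangle/g_{ik}$ to its input. The stream then has height, meaning log-amplitude, $\mu$ at the eavesdropper and $\mu+e_k$ at the intended receiver.

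Transmitter $j$ *jams* the stream by adding $2^\mu\langle\theta\cdot U\rangle/g_{ij}$, with a fresh local uniform $U\in\mathcal B(\rho)$. The eavesdropper then sees a function of $V+U$ and a carry. The intended receiver sees an *echo* of height $\mu+\bar e_k$. The amplitudes of the stream and its echo have ratio $q^{\pm1}$.

| Rate | Level | Protection |
|---|---|---|
| $p_k$ | $0$ | noise at the eavesdropper |
| $u_k$ | $\omega_k$ | jammed if $\omega_k>0$; the echo has amplitude at most 1 |
| $v_k$ | $\nu_i$ | jammed; the echo has height $\eta_k$ |
| $s_k$ | $\sigma_k$ | a key $K_k$, uniform on $\mathcal B(s_k)$ |

Write $\theta_k$ for the phase of the $s_k$ stream, $V_k$ for the tuple of all symbols of user $k$, and $\Theta$ for all phases. Streams of rate zero vanish, and $H(V_k)\ge R_k-6$.

The inputs below have modulus at most $2^{O(\Gamma)}$, and we divide both by this bound before transmission. We describe received signals before this division, so the noise has size $2^{O(\Gamma)}$. By Lemma 3, it suffices to prove (7) with $O(\Gamma)$ on the right.

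### C. Achievability for the interference channel

The $t_k$ stream has a uniform integer symbol $A_k\in[0,2^{\lfloor t_k\rfloor})$ and a scalar phase $\varphi_k$. Transmitter $k$ adds
$$2^{S_j}\big(A_k+\langle\varphi_kA_k\rangle\big)/g_{jk}.$$
This vanishes if $\tau_k=0$. Otherwise it has modulus at most 1, and by Lemma 2(a) it reaches receiver $k$ as
$$2^{S_k}\frac{\hat g_{kk}}{\hat g_{jk}}\big(A_k+\langle\varphi_kA_k\rangle\big)=2^{S_k}\big(A_k+O(1)\big). \tag{9}$$
Its fractional term has height $\sigma_k+e_k$.

Read $K_1$ and $K_2$ from the same string of $\lfloor\max_k s_k\rfloor$ bits. Let $K_0$ be an independent uniform integer in $[0,2^{\lfloor\max_k t_k\rfloor})$. The total key entropy is at most $R_c$. The transmitters add the vector given by Lemma 2(b) for
$$\xi_k=K_0+\langle\varphi_jK_0\rangle+2^{\sigma_j-S_k}\langle\theta_j\cdot K_j\rangle,\qquad k=1,2.$$
Since $|\xi_1-\xi_2|\le2$ and $K_0\le\Omega$, this vector and its errors are $O(1)$.

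*Secrecy.* Given $V_k$ and $\Theta$, the noiseless signal at receiver $k$ is, up to $O(1)$, a function of four masked sums, their carries, and one independent echo symbol. The sums are those of the $u_j,v_j,s_j,t_j$ streams, and their masks are independent. By (8) and Lemma 1(b), $I(V_j;y_k|V_k,\Theta)=O(L)$.

*Decoding.* Put $\Sigma=A_1+A_2+K_0$. By (9) and Lemma 2, the noiseless signal at receiver $k$ differs from $2^{S_k}\Sigma$ by at most $2^{S_k+O(\Gamma)}$. Part (c) of that lemma is needed only when jammed streams are present. Hence $H(\Sigma|y_k)=O(\Gamma)$.

Let $F$ be the noiseless signal with the carries and the $O(1)$ residual terms removed. Then $H(\lfloor F\rfloor\mid y_k)=O(\Gamma)$. Condition on $\Sigma$ and $\varphi_j$. The terms in $A_j+K_0=\Sigma-A_k$ and the linear term of (9) become a function of $A_k$, which we take as $f$ in Lemma 4.

The remaining terms have the rates and heights in (2), up to $O(\Gamma)$, with the entry $s_k+t_k$ split in two. Only the $v_k$ stream and its echo share a phase. Lemma 4 gives $H(V_k|y_k,\Theta)=O(\Gamma)$. When $u_k=v_k=0$, part (a) of that lemma applies and no local randomness is used. ∎

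### D. The wiretap channel with a helper

Set all parts of user 2 to zero. Receiver 2 decodes nothing, so the scheme needs only the list of receiver 1, and $t_1$ can be merged into $s_1$. That list is necessary by Section VI-B. Under deterministic encoding, Lemma 2(a) then gives the stated formula.

Under stochastic encoding, merge $p_1$ into $u_1$. We need $R_1=s+u+v$ with $s\le R_c$, and the list
$$(s,\ \min\{a_{11},S_1\}),\quad(u,\ \psi),\quad(v,\ \psi'),\quad(v,\ \eta_1)$$
must fit. Up to $O(\Lambda_1)$, we have $\psi\le\psi'\le\min\{a_{11},S_1\}$ and $S_1=\max\{\psi',\eta_1\}$. A fitting list therefore satisfies
$$R_1\le\min\{a_{11},S_1\},\quad u\le\psi,\quad u+v\le\min\{\psi',\max\{\psi,\eta_1\}\},\quad R_1+v\le S_1 .$$
These imply (3).

Conversely, given (3), take $u=\min\{R_1,\psi\}$, $s=\min\{R_1-u,R_c\}$ and $v=R_1-u-s$. The displayed inequalities hold, and $v>0$ forces $\eta_1>\psi$. They then cover every sublist. This proves Theorem 2. ∎

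### E. Achievability for the multiple access wiretap channel

Here $\beta=1/q$. Send the $t_1$ and $t_2$ streams at level $\nu_2$ with the same phase $\theta_0$. Take independent keys $K_1,K_2$, and $K_0$ uniform on $\mathcal B(\max_k t_k)$. Apply Lemma 2(b) with $\xi_1=0$ and
$$2^{S_2}\xi_2=2^{\nu_2}\langle\theta_0\cdot K_0\rangle+\sum_k2^{\sigma_k}\langle\theta_k\cdot K_k\rangle .$$
By Lemma 2(c), $|\xi_2|\le2^{O(\Gamma)}$.

Let $V,U,\theta$ be the symbol, jamming symbol and phase of the $v_1$ stream. The $v'$ stream has symbol $V'$ and jamming symbol $U'$. It is sent and jammed with the same phase $\theta$, and with $2^\mu$ replaced by $2^{\nu_2}\beta$. At receiver 1 these four signals add up to
$$2^{\nu_2}\frac{g_{11}}{g_{21}}\Big[\langle\theta\cdot V\rangle+\beta\big(\langle\theta\cdot(U+U')\rangle+\text{carry}\big)+\beta^2\langle\theta\cdot V'\rangle\Big].$$
The vector $U+U'$ takes at most $2^{\max\{v_1,v'\}+L}$ values.

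After the carries are removed, the terms at receiver 1 are those of (4), up to $O(\Gamma)$. Lemma 4(b) gives $H(V_1,V_2|y_1,\Theta)=O(\Gamma)$. It is used with $D=2$, or with $D=1$ if there is no jamming.

Up to a bounded error after scaling, receiver 2 sees only carries and sums with independent masks. Hence $I(V_1,V_2;y_2|\Theta)=O(\Gamma)$, and (7) follows. ∎

## VI. Converse

### A. Bounds common to all settings

Fix a code with small error probability and small normalized leakage. Let $\Gamma=1$ for deterministic encoding and $\Gamma=\Lambda_1$ for stochastic encoding. Write $\lesssim$ for an inequality up to $O(\Gamma)$. Say that $W$ *resolves* $U$ if $H(U|W)=O(n)$.

Define the nested quantizations
$$x_k[\lambda]=\lfloor2^{\lfloor\lambda\rfloor}x_k^n\rfloor,\qquad Y_i(\mu)=\lfloor2^{-\lfloor\mu\rfloor}(g_{i1}x_1^n+g_{i2}x_2^n)\rfloor,\qquad Y_i=Y_i(0).$$
By Lemma 1(b), Fano's inequality and the secrecy constraints hold for the $Y_i$ with error $O(n)$. Lemmas 1(a) and 2(a) give $H(x_k[0])=O(n)$ and the following facts.

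- **(F1)** Any two of $Y_i(\mu)$, $x_1[a_{i1}-\mu]$, $x_2[a_{i2}-\mu]$ resolve the third.
- **(F2)** $Y_i$ resolves $x_k[a_{ik}-\nu_i]$ for both $k$. This is (F1) at $\mu=\nu_i$, where one of the two indices is zero.
- **(F3)** $Y_1(S_1)$ and $Y_2(S_2)$ resolve each other.

Given $w_c$, the pairs $(w_1,x_1^n)$ and $(w_2,x_2^n)$ are independent. For user $k$ put
$$I_k(\mu)=\tfrac1nI(w_k;x_k[a_{ik}-\mu]\mid w_c),\qquad G_k(\mu)=\tfrac1nH(x_j[a_{\ell j}-\mu]\mid w_j,w_c),$$
$$J_k=\tfrac1nI(w_k;Y_i\mid w_j,w_c).$$
The functions $I_k$ and $G_k$ are nonincreasing, and they change by at most $x+1$ over an interval of length $x$. Also $0\le I_k\le R_k$ and $I_k(\mu)\lesssim(a_{ik}-\mu)^+$.

**Lemma 5.** *For $0\le\mu\le\nu_i$,*
$$I_k(\mu)\lesssim J_k+G_k(\mu+\bar e_k)-G_k(\eta_k). \tag{10}$$

*Proof.* Let $X=x_j[a_{ij}-\mu]$. By (F1),
$$nI_k(\mu)\le I(w_k;Y_i,X|w_j,w_c)+O(n)\le nJ_k+H(X|Y_i,w_j,w_c)+O(n).$$
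By (F2), the last entropy is at most $H(X\mid x_j[a_{ij}-\nu_i],w_j,w_c)+O(n)$. This gives (10). ∎

Let $\mathcal K$ be the set of users decoded by receiver $\ell$. Put $E(\mu)=\frac1nH(Y_\ell\mid Y_\ell(\mu),w_{\mathcal K},w_c)$, so that $E(0)=0$.

**Lemma 6.** *For $0\le\mu\le\mu'$ and $k\in\mathcal K$,*
$$\sum_{k'\in\mathcal K}\big[R_{k'}-I_{k'}(\mu-e_{k'})\big]+E(\mu)\lesssim\mu, \tag{11}$$
$$\sum_{k'\in\mathcal K}R_{k'}+E(S_\ell)\lesssim S_\ell, \tag{12}$$
$$G_k(\mu)-G_k(\mu')\lesssim E(\mu')-E(\mu). \tag{13}$$
*For the IC-SC, $I_j(\mu)-I_j(\mu')$ may be added to the left side of (13).*

*Proof.* Fano's inequality and the chain rule give
$$n\sum_{\mathcal K}R_k\le I(w_{\mathcal K};Y_\ell(\mu)|w_c)+H(Y_\ell|Y_\ell(\mu))-nE(\mu)+O(n).$$
The first term is at most $n\sum_{\mathcal K}I_k(\mu-e_k)+O(n)$, by (F1) and conditional independence. The second is at most $n\mu$. This proves (11).

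By (F3) and secrecy, $I(w_{\mathcal K};Y_\ell(S_\ell))=O(n)$. Hence
$$n\sum_{\mathcal K}R_k\le I(w_{\mathcal K};Y_\ell|Y_\ell(S_\ell))+O(n)\le nS_\ell-nE(S_\ell)+O(n),$$
which is (12).

Finally, $n(E(\mu')-E(\mu))=H(Y_\ell(\mu)\mid Y_\ell(\mu'),w_{\mathcal K},w_c)$. Condition further on $x_k^n$ and use (F1). Up to $O(n)$, this leaves the entropy of $x_j[a_{\ell j}-\mu]$ given $x_j[a_{\ell j}-\mu']$ and $w_c$, and also given $w_j$ in the MAC-WT. This proves both forms of (13). ∎

We now read stream rates off the code. Under deterministic encoding, $G_k=0$ and we set $\kappa_k=I_k(0)$. Otherwise, let $\kappa_k$ be the point of $[I_k(\nu_i),I_k(0)]$ nearest to $J_k$. By (10), $\kappa_k\lesssim J_k$. Also, (10) remains true with $\kappa_k$ in place of $J_k$, since either $\kappa_k\ge J_k$ or $\kappa_k=I_k(0)$. Put
$$p_k=R_k-I_k(0),\qquad \bar v_k=(I_k(\omega_k)-\kappa_k)^+,\qquad u_k=I_k(0)-\kappa_k-\bar v_k .$$
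These are nonnegative, and $u_k=\bar v_k=0$ under deterministic encoding.

Give $p_k,u_k,\bar v_k$ the levels $0,\omega_k,\nu_i$. Their partial sums are at most $R_k-I_k(0)$, $R_k-I_k(\omega_k)$ and $R_k-I_k(\nu_i)$. So for every real $\mu$,
$$\text{the parts of level at most }\mu\text{ sum to at most }R_k-I_k(\mu). \tag{14}$$
Moreover,
$$\bar v_k\lesssim G_k\big((\omega_k+\bar e_k)^+\big)-G_k(\eta_k^+). \tag{15}$$
Indeed, if $\omega_k=\nu_i$, then $\bar v_k=0$. Otherwise $0\le\omega_k+\bar e_k\le\eta_k$, and (10) applies with $\mu=\omega_k$.

### B. Converse for the interference channel

Set $v_k=\bar v_k$, $t_k=\min\{\kappa_k,I_k(S_j)\}$ and $s_k=\kappa_k-t_k$. Then $t_k\lesssim\tau_k$. Also $I_k(S_j)\lesssim t_k$. This is an equality under deterministic encoding, and otherwise follows from $\kappa_k\ge I_k(\nu_j)$ and Lemma 2(c).

*The list (2).* Let $0\le\mu<S_k$, and consider the entries of height at most $\mu$.

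- The message entries of user $k$ total $\lesssim R_k-I_k(\mu-e_k)$. This is (14), unless $s_k+t_k$ is counted. In that case $\mu\ge a_{kk}$, so $I_k(\mu-e_k)\lesssim0$.
- The entries of user $j$ total $\lesssim I_j(0)-I_j(\mu)$. This is (14) with $p_j$ removed, unless $s_j$ is counted. In that case $\mu\ge a_{kj}$, so $I_j(\mu)\lesssim0$.
- The echo, if counted, has rate $\lesssim G_k(0)-G_k(\mu)$ by (15).

By (11) and (13), the sum is $\lesssim\mu$.

For $\mu\ge S_k$ we bound the whole list. Its total is $R_k+I_j(0)-t_j+v_k$. By (13), (15) and Lemma 2(c), this is $\lesssim R_k+E(S_k)$, which is $\lesssim S_k$ by (12). Lemma 2(c) is not needed when $v_k=0$.

*The key rate.* Let $\Pi=Y_j(S_j)$. The chain rule gives
$$nJ_k\le I(w_k;Y_j)+H(w_j|Y_j)+H(w_c|\Pi,w_j),$$
$$H(w_c|\Pi,w_j)\le nR_c-I(w_j;\Pi|w_c)+I(w_j;\Pi).$$
The terms $I(w_k;Y_j)$, $H(w_j|Y_j)$ and $I(w_j;\Pi)$ are $O(n)$, the last by (F3). Thus
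$$\kappa_k+\tfrac1nI(w_j;\Pi|w_c)\lesssim R_c .$$
By (F1) and Lemma 2(a), $\Pi$ and $x_k[a_{jk}-S_j]$ together resolve $x_j[a_{kj}-S_k]$. Hence
$$t_j\lesssim\tfrac1nI(w_j;\Pi|w_c)+\tfrac1nH(x_k[a_{jk}-S_j]\mid w_c).$$
Under deterministic encoding the last term equals $t_k$. Under stochastic encoding, Lemma 2(c) shows that one of $a_{jk}-S_j$ and $a_{jj}-S_j$ is at most $\Lambda_1$. So either the last term or $t_j$ is $O(\Gamma)$.

In all cases $(t_j-t_k)^+\lesssim\frac1nI(w_j;\Pi|w_c)$. Therefore
$$s_k+\max\{t_1,t_2\}=\kappa_k+(t_j-t_k)^+\lesssim R_c\qquad(k=1,2).$$
This completes Theorem 1. ∎

### C. Converse for the multiple access wiretap channel

Write $\nu=\nu_2$, so that $\eta_1=\nu+e_2$ and $\eta_2=\nu+e_1=\eta_1+\delta$. Set $s_k=I_k(\nu)$ and $t_k=\kappa_k-s_k$.

*The key rate.* By (F2), $s_j\lesssim\frac1nI(w_j;Y_2|w_c)$. Therefore
$$s_1+s_2+t_k=s_j+\kappa_k\lesssim\tfrac1nI(w_1,w_2;Y_2|w_c)\le\tfrac1nI(w_1,w_2;Y_2)+R_c\lesssim R_c. \tag{16}$$

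*The list (4).* Put $v_1=\bar v_1$ and $v_2=\bar v_2-v'$, where
$$v'=\begin{cases}0,&\nu-\delta\le\omega_2,\\ \big(\bar v_2-G_2(\eta_1)+G_2(\eta_2)\big)^+,&\nu-\delta>\omega_2.\end{cases}$$
In the first case $\omega_2+\bar e_2\ge\eta_1$, and in the second case $\eta_1>0$. In both cases (15) gives
$$v_2\lesssim G_2(\eta_1^+)-G_2(\eta_2^+),\qquad v'\lesssim G_2(0)-G_2(\eta_1^+),\qquad v_1\lesssim G_1(0)-G_1(\eta_1^+).$$
By (13),
$$\max\{v_1,v'\}\lesssim E(\eta_1^+),\qquad v_2\lesssim E(\eta_2^+)-E(\eta_1^+).$$
So the echo entries of height at most $\mu$ total $\lesssim E(\mu)$.

Give $t_k$ level $\nu$ and $v'$ level $\nu-\delta$. Then (14) still holds up to $O(\Gamma)$. At level $\nu$ the total is $R_k-I_k(\nu)$. If $v'>0$, the total at level $\nu-\delta$ is
$$R_2-\kappa_2-G_2(\eta_1)+G_2(\eta_2)\lesssim R_2-I_2(\nu-\delta),$$
by (10).

Let $0\le\mu<S_1$. The entry $s_k$ is counted only if $\mu\ge a_{1k}$, and then $I_k(\mu-e_k)\lesssim0$. So the message entries of user $k$ of height at most $\mu$ total $\lesssim R_k-I_k(\mu-e_k)$, and (11) gives the required bound.

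For $\mu\ge S_1$, the whole list totals $\lesssim R_1+R_2+E(S_1)\lesssim S_1$. This uses (12), and Lemma 2(c) when echoes are present. This completes Theorem 3. ∎

## VII. Conclusion

For the three channels of [3], we characterized the tradeoff between secure rates and common randomness, with arbitrary link strengths and with or without local randomness. The GDoF tradeoff is left undetermined only for balanced channels with rational cross ratio, or with quadratic cross ratio in the stochastic MAC-WT. Even there, the deterministic IC-SC and WTH, and all cases with unrestricted $R_c$, are settled to within a constant. The last statement of Theorem 6 shows that some arithmetic exception is unavoidable.

## Appendix A. Proofs of Lemmas 1–3

**Lemma 1.** For (a), add an independent uniform vector in $[0,1)^n$ to $U-\lfloor f(W)\rfloor$ and apply the Gaussian maximum entropy bound.

For (b), part (a) gives $H(U|X+z^n)=O(n)$. In the other direction,
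$$I(W;X+z^n|U,W')\le h(X-U+z^n)-h(z^n)=O(n).\qquad∎$$

**Lemma 2.** (a) We have $|\det(\hat{\mathbf g}_1,\hat{\mathbf g}_2)|\le2\Omega$. Choose $k$ with $|\hat g_{1k}|=\Omega$, and put $c=\hat g_{2k}/\hat g_{1k}$. After a sign change, $0\le c\le1$. The determinant bound gives $\|\hat{\mathbf g}_2-c\hat{\mathbf g}_1\|_\infty\le2$. Comparing norms gives $(1-c)\Omega\le2$, and the first claim follows. The others follow because $(\log|\hat g_{ik}|)^+=(a_{ik}-S_i)^+$.

(b) By symmetry assume $m_1\le m_2$. There is a vector $\mathbf b$ with $\|\mathbf b\|_\infty\le1$, $|\mathbf g_1\cdot\mathbf b|\le1$ and $\mathbf g_2\cdot\mathbf b=2^{S_2}$. If $r>m_2$, take $\mathbf b=\pm2^{-m_1-1}(-g_{12},g_{11})$. If $r=m_2$, put $\pm2^{-m_1}$ in a coordinate where $|g_{2k}|$ is largest, and zero in the other.

Choose $\mathbf x_0$ with $\hat{\mathbf g}_1\cdot\mathbf x_0=\xi_1$ and $\|\mathbf x_0\|_\infty=|\xi_1|/\Omega$. By (a), $\zeta=\xi_2-\hat{\mathbf g}_2\cdot\mathbf x_0$ satisfies $|\zeta|\le4B$. Take $\mathbf x=\mathbf x_0+\zeta\mathbf b$.

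(c) Let $r^*=\max\{a_{11}+a_{22},a_{12}+a_{21}\}$. The determinant of the gain matrix has modulus at least $2^{r^*}(1-|\beta|)$. Taking $(c_0,c_1)=(1,\pm1)$ in (1) gives $r^*-\Lambda_1\le r\le r^*$. It remains to note that $\nu_i\le r^*-m_{3-i}$ and $\max\{\nu_i+e_k,\eta_k\}=r^*-m_i$. ∎

**Lemma 3.** The four quantities in (7) are nonnegative, so we can fix a value of $\Theta$ for which each is at most $4\Gamma$. Draw independent i.i.d. codebooks $V_k^n(w_k,w_k')$, where the dummy index $w_k'$ has rate $5\Gamma$. This index is drawn locally or taken from $w_c$. Use fresh $K,U_1,U_2$ at each time.

Averaged over the other user's codebook, the channel of each user is memoryless. If $R_k>0$, then $R_k+5\Gamma<I(V_k;y_\ell)$, so decoding succeeds.

For secrecy we use the resolvability argument of [16]. Let $\imath$ be the information density between $V_k^n$ and $(y_i^n,V_j^n)$. Jensen's inequality, applied to the other codewords in a bin, bounds the expected value of $I(w_k;y_i^n,V_j^n)$ by $\mathbb E\log(1+2^{\imath-5n\Gamma})$. Here $\imath$ is a sum of $n$ i.i.d. variables that are bounded above and have mean at most $4\Gamma$. By Chernoff's bound, the expectation tends to zero.

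For the MAC-WT, the two leakage terms add up to a bound on $I(w_1,w_2;y_2^n)$. Finally, choose codebooks for which the sum of all errors and leakages tends to zero. ∎

## Appendix B. Proof of Lemma 4

By Jensen's inequality, the entropy is at most the logarithm of the expected number of tuples $z'$ with $|F(z')-F(Z)|<1$.

Fix $z\ne z'$. Let $\mathcal E$ be the set of terms in which they differ, and let $\gamma$ be an amplitude of largest modulus in $\mathcal E$. For given $z$ and $\mathcal E$, there are at most $2^\Gamma\max\{1,|\gamma|\}$ choices of $z'$. There are $O(1)$ sets $\mathcal E$. So it suffices to bound the collision probability by $C\varepsilon$, where $\varepsilon=1/|\gamma|$, and $C$ is $O(1)$ in (a) and $2^{O(\Lambda_D(N))}$ in (b).

In the term with amplitude $\gamma$, choose a coordinate where $z$ and $z'$ differ. Let $\phi$ be the corresponding phase coordinate, and fix all other phase coordinates. Terms of larger amplitude cancel, so
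$$\frac{F(z)-F(z')}{\gamma}=\text{const}+\sum_{b=0}^D\beta^b\zeta_b,\qquad \zeta_b=c_b\phi+o_b-n_b(\phi)\in(-1,1).$$
Here $c_b$ and $n_b(\phi)$ are integers, the $o_b$ are constants, and $c_0\ne0$. Absent terms are zero. In a shared group, $|c_b|\le2N$.

The variable $\zeta_0$ is uniform modulo 1, so it lies in an interval of length $x$ with probability at most $x$. If the phase is not shared, the collision probability is therefore at most $2\varepsilon$. This proves (a). If the phase is shared and $\varepsilon\ge|\beta|$, the probability is at most $6\varepsilon$.

Suppose $\varepsilon<|\beta|$. A collision confines $\zeta_0$ to an interval of length $6|\beta|$. There are $O(|c_0|)$ possible values of $n_0$. Each confines $\phi$ to an interval of length at most $6|\beta|$, which leaves $O(1+N|\beta|)$ values for each other $n_b$. For fixed $(n_b)$, the displayed expression is affine in $\phi$ with slope $\sum_bc_b\beta^b$. The collision probability is thus
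$$O\Big(\varepsilon\,(1+N|\beta|)^D\frac{|c_0|}{|\sum_bc_b\beta^b|}\Big)\le2^{O(\Lambda_D(N))}\varepsilon.\qquad∎$$

## Appendix C. Proofs of Theorems 4 and 5

In Section VI, the bounds that do not involve $R_c$ use only that $w_c$ is independent of the messages and the noise. For these bounds we may absorb all local randomness into $w_c$, so they hold with error $O(1)$.

For the MAC-WT, the converse is (12) and the single-user capacity bounds. For achievability take $s_k=R_k$ in Section V-E. No phase is shared and $|\xi_2|\le2$, so $\Gamma=1$ suffices.

For the IC-SC with $u_k=v_k=0$, Lemma 2(a) shows that, up to $O(1)$, the list (2) fits exactly when
$$p_k\le e_k^+,\quad s_j\le\sigma_j,\quad p_k+s_j\le\max\{e_k^+,\sigma_j\},\quad R_k\le\min\{a_{kk},S_k\},\quad R_k+s_j\le S_k. \tag{17}$$
With $\rho_k=s_k+t_k$, these imply
$$R_k\le\rho_k+e_k^+,\qquad R_k+\rho_j\le\rho_k+M_k,\qquad R_k+\rho_j\le b_k. \tag{18}$$
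This is immediate if $\tau_j=0$. If $\tau_j>0$, use $R_k+\rho_j\le S_k+\tau_j=a_{kj}$. Sums of the inequalities (18) give (5).

Conversely, given (5), put
$$\rho_k=\max\{0,\ R_k-e_k^+,\ R_k-M_k+(R_j-e_j^+)^+\}. \tag{19}$$
Substituting each term of this maximum verifies (18). We have $\rho_k\le R_k$, because $(R_j-e_j^+)^+\le a_{kj}\le M_k$. We have $\rho_k\le a_{jk}$, because $R_k-e_k^+\le a_{jk}$ and $b_k-M_k\le a_{jk}$. The choices $t_k=\min\{\rho_k,\tau_k\}$, $s_k=\rho_k-t_k$ and $p_k=R_k-\rho_k$ then satisfy (17). This proves Theorem 4.

In the nonsingular symmetric GDoF limit, $S_k=m_k$, $\tau_k=0$, $e_k^+=(1-\alpha)^+$ and $M_1=M_2$. The key cost is $\max_k\rho_k$, which by (18) is at least the value in Theorem 5. The choice (19) attains that value, since $\min\{d_1,d_2\}\le M_1$. ∎

## Appendix D. Proof of Theorem 6

**The formula.** Apply Theorem 3 and Corollary 1. Put $\eta=\eta_1^+$ and $M=\max\{e_1^+,\alpha_{12}\}$. In the limit,
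$$S_1=\nu_2+e_1\le\alpha_{11},\qquad e_2^+\le\min\{e_1^+,\eta\},\qquad \eta\le\min\{\alpha_{12},S_1\}.$$
Without jamming, the list (4) fits exactly when $d_2\le\alpha_{12}$, $d_1+d_2\le S_1$, and
$$p_2\le e_2^+,\quad p_1+p_2\le e_1^+,\quad p_2+t_2\le\eta,\quad p_1+p_2+t_2\le\max\{e_1^+,\eta\},\quad p_1+d_2\le M .$$
Let $t=\min\{t_1,t_2\}$. The key cost is $d_1+d_2-(p_1+p_2+t)$, and $p_k+t\le d_k$. Adding inequalities shows that $p_1+p_2+t$ is at most
$$T=\min\big\{d_1+d_2,\ d_2+e_1^+,\ d_1+e_2^+,\ \tfrac12(d_1+d_2+e_1^+),\ \max\{e_1^+,\eta\},\ \eta+M-d_2\big\}.$$

To attain $T$, let $W=\min\{d_2,\eta\}$ and take
$$p_1=(T-W)^+,\qquad p_2=(T-d_1)^+,\qquad t_1=t_2=t=T-p_1-p_2 .$$
Then $p_1+t\le d_1$ and $p_2+t\le W$. The definition of $T$ gives $p_2\le e_2^+$ and $p_1\le\min\{e_1^+,M-d_2\}$.

It remains to check $p_1+p_2\le\min\{T,e_1^+\}$. This is clear unless both terms are positive, in which case $p_1+p_2=2T-W-d_1$. The bound by $T$ follows from $T\le d_1+\min\{d_2,e_2^+\}\le d_1+W$. If $W=d_2$, the bound by $e_1^+$ follows from the fourth term of $T$. If $W=\eta$, it follows from
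$$2T\le d_1+e_2^++\max\{e_1^+,\eta\}\le d_1+e_1^++\eta .$$
Thus $d_c^*=d_1+d_2-T$, which is (6). The symmetric formulas follow by substitution, after relabelling the transmitters when $\alpha>1$.

**Rational cross ratios.** The obstruction is of the kind found by Etkin and Ordentlich [17]. Let $q=c/c'\neq1$ with nonzero integers $c,c'$. We use the following inequality of Wu, Shamai and Verdú [18, Appendix E]. For independent discrete variables $X_1,X_2$ of finite entropy in an abelian group,
$$H(cX_1+c'X_2)-H(X_1+X_2)\le C\big(2H(X_1+X_2)-H(X_1)-H(X_2)\big),$$
where $C=7\lfloor\log|c|\rfloor+7\lfloor\log|c'|\rfloor+2$.

Apply it to $X_k=\lfloor g_{2k}x_k^n\rfloor$, conditionally on $w_c$. Put $H'=H(cX_1+c'X_2|w_c)$ and $H''=H(X_1+X_2|w_c)$. Since $H'\le H(X_1|w_c)+H(X_2|w_c)$, we obtain $(1+C)H'\le(1+2C)H''$.

Under deterministic encoding, (16) gives $H''\le nR_c+O(n)$. Also,
$$g_{11}x_1+g_{12}x_2=\frac{g_{12}}{c'g_{22}}\,(c\,g_{21}x_1+c'g_{22}x_2).$$
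So Lemma 1(a) and Fano's inequality give $H'\ge n(R_1+R_2-e_2^+-C')$, with $C'$ depending only on $q$. In the GDoF limit $e_1=e_2$, and hence
$$d_c\ge\frac{1+C}{1+2C}\,(d_1+d_2-e_1^+).$$
When all exponents are positive, $S_1>e_1^+$. At $d_1=d_2=S_1/2$, formula (6) gives $(S_1-e_1^+)/2$, which is strictly below this bound. ∎

## References

[1] C. E. Shannon, "Communication theory of secrecy systems," *Bell Syst. Tech. J.*, vol. 28, 1949.

[2] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, vol. 54, 1975.

[3] F. Li and J. Chen, "Adding common randomness can remove the secrecy constraints in communication networks," arXiv:1907.04599.

[4] J. Xie and S. Ulukus, "Secure degrees of freedom of one-hop wireless networks," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[5] J. Chen, "Secure communication over interference channel: To jam or not to jam?" arXiv:1810.13256.

[6] J. Chen and C. Geng, "Optimal secure GDoF of symmetric Gaussian wiretap channel with a helper," arXiv:1812.10457.

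[7] Y.-C. Chan and S. A. Jafar, "Secure GDoF of the Z-channel with finite precision CSIT: How robust are structured codes?" arXiv:2011.12947.

[8] R. Fritschek and G. Wunder, "On the Gaussian multiple access wiretap channel and the Gaussian wiretap channel with a helper: Achievable schemes and upper bounds," arXiv:1712.04274.

[9] X. He and A. Yener, "Secure degrees of freedom for Gaussian channels with interference: Structured codes outperform Gaussian signaling," arXiv:0905.2638.

[10] S. Goel and R. Negi, "Guaranteeing secrecy using artificial noise," *IEEE Trans. Wireless Commun.*, vol. 7, 2008.

[11] S.-H. Lee, W. Zhao and A. Khisti, "Secure degrees of freedom of the Gaussian diamond-wiretap channel," arXiv:1512.06291.

[12] H.-A. Loeliger, "Averaging bounds for lattices and linear codes," *IEEE Trans. Inf. Theory*, vol. 43, 1997.

[13] A. J. Hoffman, "On approximate solutions of systems of linear inequalities," *J. Res. Nat. Bur. Standards*, vol. 49, 1952.

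[14] R. H. Etkin, D. N. C. Tse and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[15] G. Bresler and D. Tse, "The two-user Gaussian interference channel: A deterministic view," *Eur. Trans. Telecommun.*, vol. 19, 2008.

[16] J. Hou and G. Kramer, "Informational divergence approximations to product distributions," *Proc. Canadian Workshop Inf. Theory*, 2013.

[17] R. H. Etkin and E. Ordentlich, "The degrees-of-freedom of the K-user Gaussian interference channel is discontinuous at rational channel coefficients," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[18] Y. Wu, S. Shamai and S. Verdú, "Information dimension and the degrees of freedom of the interference channel," *IEEE Trans. Inf. Theory*, vol. 61, 2015.
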